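\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\begin{document}

\title{Note on Counting Simple Polygons on a Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that counting the simple polygons whose vertex set is a given set of
points in the plane is \#P-complete. Collinear points are allowed, but the
result holds even when all collinear triples lie on a single line.
\end{abstract}

\section{Introduction}

One of the first exercises in computational geometry is to join a set of
points in the plane, not all on a line, into a simple polygon. It is enough to
sort them by angle around a generic point inside their convex hull. Such a
polygon is called a {\em polygonalization} of the set. Formally, it is a
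Hamilton cycle on the points, without direction or starting point, whose
straight edges meet only where consecutive edges share an end. As in
\cite{E2}, an angle of $180^\circ$ is permitted.

Points in convex position have just one polygonalization, and $n$ points in
general position have at most exponentially many \cite{ACNS,SSW}. How hard is
it to find the exact number for a given set of rational points?

The problem belongs to Valiant's class \#P \cite{V}, since crossings are easy
to detect. Whether it can be solved in polynomial time is a question on the
2001 list of Mitchell and O'Rourke \cite{MO}, and is Problem~16 of The Open
Problems Project \cite{TOPP}. Marx and Miltzow \cite{MM} count the
polygonalizations of a set in general position in time $n^{O(\sqrt n)}$, and
Eppstein \cite{E2} lists those of any set in time polynomial in the output.

We know of no earlier hardness result for this problem, although there are
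some for its neighbors. Rappaport \cite{R} showed that it is NP-complete to
decide whether a polygonalization exists when some edges are prescribed, and
Eppstein \cite{E1} showed that counting the triangulations of a polygon with
holes is \#P-complete. Both inputs come with obstacles, which a bare point set
lacks. Recently Arenas, Schild and Subercaseaux \cite{ASS} proved that
counting the peeling sequences of a point set is \#P-complete.

We show that an oracle for counting polygonalizations lets us count the vertex
covers of a cubic planar graph, a problem proved \#P-complete by Xia, Zhang
and Zhao \cite{XZZ}. Completeness is under polynomial-time Turing reductions.

The key idea comes from the proof by Brightwell and Winkler \cite{BW} that
counting Eulerian circuits is \#P-complete, which builds on Valiant's use of
counting modulo primes \cite{V}. They replace an edge by $p$ parallel copies,
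so that unwanted configurations cancel modulo $p$, and then recover the answer
from many primes. We replace a position on a line by $p$ points, $t$ of them
just to its left and $p-t$ just to its right. Modulo $p$ the second group
behaves like $-t$ points, and the resulting cancellation does the work of
obstacles. Evaluating a count at negative or infinite gadget sizes is also the
theme of \cite{ASS}.

At one stage we must find a limit from polynomially many approximate values.
The following form of Richardson extrapolation will serve.

\begin{lemma}\label{lem:extra}
Let $f$ be analytic, with $|f|\le B$, on the disc $|z|\le R$, and let
$RK_0\ge2$. If $|f_j-f(1/(jK_0))|\le\epsilon$ for $j=1,\dots,d$, then
$$
\Bigl|\,f(0)-\sum_{j=1}^d\frac{(-1)^{d-j}j^d}{j!\,(d-j)!}\,f_j\Bigr|
\le 6^d\bigl(\epsilon+2B(RK_0)^{-d}\bigr).
$$
\end{lemma}

\begin{proof}
For $0\le i<d$, the sum $\sum_{j=1}^d(-1)^{d-j}\binom dj j^{d-i}$ is $d!$ if
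$i=0$ and is $0$ otherwise. So the formula is exact for exact values of a
polynomial of degree less than $d$. By Cauchy's estimates, $f$ is within
$2B(RK_0)^{-d}$ of such a polynomial, with the same constant term, on
$|z|\le1/K_0$. The absolute values of the weights sum to at most
$(2d)^d/d!<6^d$.
\end{proof}

\section{Bins, Legs, Breaks and Schemes}

Let $Q$ be a set of $n\ge2$ rational points off the $x$-axis. A point of the
axis is {\em critical} if it is collinear with two points of $Q$. Fix disjoint
closed intervals $I_1,\dots,I_r$ of the axis, in left-to-right order, with
distinct rational ends and containing no critical point. We call them
{\em bins}. Let $\Pi(t_1,\dots,t_r)$ be the number of polygonalizations of the
set consisting of $Q$ and $t_c$ points in each $I_c$. Sliding the points
within their bins, in order, changes the orientation of no triple, so $\Pi$ is
well defined.

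In a polygonalization, a {\em leg} is an edge with exactly one end on the
axis, and that end is its {\em foot}. A {\em run} is a maximal path along the
axis, possibly a single point. A {\em break} is a gap between consecutive
runs. Deleting the runs leaves equally many paths through $Q$, so there are at
most $n$ runs and at most $n-1$ breaks.

We are interested in the extreme case. Take a segment of the axis starting in
$I_1$ and ending in $I_r$, and cut $n-1$ short breaks in it, each inside a
bin. Join the $2n$ ends of the remaining pieces to the points of $Q$, two to
each. If the result is a simple polygon, we call it a {\em scheme}. A scheme
records only the number $b_c$ of breaks in each bin and, for each $k$, the
point joined to the $k$th foot from the left.

Crossings in a scheme are easy to recognize. Suppose that $q,g\in Q$ are
distinct and on the same side of the axis, with $g$ no farther from it than
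$q$. The leg $qx$ divides the strip between $q$ and the axis, so
\begin{equation}\label{eq:cross}
\text{legs $qx$ and $gx'$ are disjoint}\iff
\text{$g$ and $x'$ are on the same side of the line $qx$.}
\end{equation}
In particular, the feet of points at a common height come in consecutive
pairs, in the order of the points.

\begin{lemma}\label{lem:poly}
When every $t_c$ exceeds $2n+2$, the function $(n-1)!\,\Pi$ agrees with an
integer polynomial of degree at most $n-1$. The terms of $\Pi$ of degree $n-1$
sum to $\sum_{\rm schemes}\prod_c t_c^{b_c}/b_c!$.
\end{lemma}

\begin{proof}
Call an axis point {\em idle} if both of its neighbors in the polygon lie in
its own bin. Any other axis point is a foot, or is first or last in its bin.
Suppressing the idle points therefore leaves a {\em pattern} with
$k_c\le2n+2$ points and $e_c\ge1$ edges inside $I_c$. The set of possible
patterns does not depend on the $t_c$. Distributing the idle points among the
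edges, we see that each pattern arises from
$$\prod_c\binom{t_c-k_c+e_c-1}{e_c-1}$$
polygonalizations. Two edges of a pattern inside one bin cannot share a
vertex, as it would be idle, so a break separates them. Hence
$\sum_c(e_c-1)\le n-1$. Equality holds exactly when there are $n-1$ breaks,
all inside bins, and in each bin edges and breaks alternate, beginning and
ending with an edge. These patterns are the schemes, with $b_c=e_c-1$.
\end{proof}

Primes now allow us to give a bin negative size.

\begin{lemma}\label{lem:signed}
Given $Q$, the bins and signs $\sigma_c=\pm1$, the number
$$S=\sum_{\rm schemes}\ \prod_c\frac{\sigma_c^{\,b_c}}{b_c!}$$
can be computed in polynomial time with an oracle for counting
polygonalizations. The oracle is needed only for sets whose collinear triples
all lie on the axis.
\end{lemma}

\begin{proof}
First perturb $Q$ so that no three of its points are collinear, moving the
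points one at a time along tiny parabolic arcs to avoid the $O(n^2)$ forbidden
lines. Polynomially many bits suffice to do this without changing the
orientation of any triple with two points in $Q$ and one in a bin. The bins
still contain no critical point, and the schemes are unchanged.

Let $p>5n+4$ be prime and let $2n+3\le t\le3n+2$. Put $t$ points in each
positive bin and $p-t$ in each negative bin. By Lemma~\ref{lem:poly}, the
oracle gives us, modulo $p$, the value at $t$ of the integer polynomial
$(n-1)!\,\Pi(\sigma_1t,\dots,\sigma_rt)$. The $n$ values of $t$ determine its
coefficient of $t^{n-1}$, namely $(n-1)!\,S$, modulo $p$. This integer has
absolute value at most $(2n)!\,r^{n-1}$. By Chebyshev's estimates the primes
above $5n+4$, up to some polynomial in $n$ and $r$, have product more than
twice this bound. The Chinese Remainder Theorem then gives $S$.
\end{proof}

\section{Slots, Tokens, Guards and Skeletons}

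Our point set will have marked positions on the axis, called slots, each with
a positive bin on one side and a negative bin on the other. A long row of
guards just above the axis will force every slot to receive one leg from above
and one from below, apart from the guards' own legs. The two bins of a slot
will then cancel, unless the leg being tested there is one we have chosen to
allow.

\begin{theorem}\label{thm:main}
Counting polygonalizations is \#P-complete, even for point sets whose
collinear triples all lie on one line.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ be a cubic plane graph whose vertex covers we wish to count. We
may assume that $G$ is connected, and that $N=2|E|$ exceeds a suitable
absolute constant.

Draw a parallel copy beside each edge of a spanning tree of $G$. The boundary
of a thin neighborhood of the new tree crosses each edge of $G$ twice, once
near each end. Number the crossings $1,\dots,N$ along this curve and call them
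{\em cells}. Each vertex owns three cells and each edge owns two. The vertices
lie inside the curve and the middle parts of the edges lie outside, so both
partitions of $\{1,\dots,N\}$ are non-crossing.

\medskip\noindent{\bf Slots and tokens.}
Put $M=6N+2$, and let $\delta$ be a small inverse power of $N$. The
{\em slots} $s_0<\dots<s_{M+1}$ are the points of the axis at
$$-\delta,\quad0,\quad j+\delta,\dots,j+6\delta\ \ (1\le j\le N),\quad
N+1,\quad N+1+\delta.$$
We write $j_1,\dots,j_6$ for the six slots of cell $j$. The slots $s_0$ and
$s_{M+1}$ are the {\em ends}, the slots $j_3,j_4$ are {\em lower}, and the
rest are {\em upper}.

Let $\Delta(i,j)=((i+j)/2,(j-i)^2)$, and call the two segments from this point
to $(i,0)$ and $(j,0)$ a {\em tent}. Its sides have slope $\pm2(j-i)$, so
tents over distinct nested intervals meet only at a common foot. For each
vertex, with cells $i<j<k$, we take three {\em carriers}
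$$\Delta(i,j)=C_i^+=C_j^-,\qquad\Delta(j,k)=C_j^+=C_k^-,\qquad
\Delta(i,k)=C_k^+=C_i^-.$$
Seen from any cell $j$, the carrier $C_j^-$ lies to the left of $C_j^+$. The
{\em upper tokens} are the carriers, the point $O=\Delta(0,N+1)$, and the
points
$$P_j=(j+5\delta,\delta/2),\qquad D_j=(j+7\delta/2,\delta/8)
\qquad(1\le j\le N).$$
For each edge, with cells $i<j$, we take two {\em lower tokens}
$X=((i+j)/2,-(j-i)^2)$ and $Y=X-(0,1/2)$. Each slot other than the ends has a
{\em list} of tokens:
$$
\begin{array}{c|c|c|c|c||c|c}
s_1,\ s_M&j_1&j_2&j_5&j_6&i_4,\ j_3&i_3,\ j_4\\ \hline
O&C_j^-,\ C_j^+&C_j^-,\ P_j&P_j&P_j,\ C_j^+&X&Y
\end{array}
$$
The last two columns refer to the edge with cells $i<j$.

Cell $j$ is in {\em state $0$} if $C_j^-$ is joined to $j_1,j_2$ and $P_j$ to
$j_5,j_6$. It is in {\em state $1$} if $C_j^+$ is joined to $j_1,j_6$ and
$P_j$ to $j_2,j_5$. Figure~\ref{fig:cell} shows both states.

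\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7,font=\small]
\foreach \o in {0,9}{\begin{scope}[xshift=\o cm]
\draw[gray](0,0)--(7,0);
\foreach \k in {1,...,6}{\fill(\k,0)circle(2pt);\node[below]at(\k,0){$j_\k$};}
\draw(3,0)--(3.5,.3)--(4,0);\fill(3.5,.3)circle(2pt);
\node[right]at(3.7,.35){$D_j$};
\fill(5,1.5)circle(2pt);\node[above]at(5,1.5){$P_j$};
\end{scope}}
\draw(1,0)--(.3,3);\draw(2,0)--(1.1,3);\node[above]at(.7,3){to $C_j^-$};
\draw(5,0)--(5,1.5)--(6,0);
\draw(10,0)--(11,3);\draw(15,0)--(15.6,3);\node[above]at(13.3,3){to $C_j^+$};
\draw(11,0)--(14,1.5)--(14,0);
\end{tikzpicture}
\caption{A cell in state 0 and in state 1 (not to scale)}\label{fig:cell}
\end{figure}

For small enough $\delta$ the following facts hold, and they persist if each
slot is moved by at most $\delta/100$.
\begin{enumerate}
\item[(a)] Put the three cells of each vertex in a common state, join $O$ to
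$s_1,s_M$, and join each $D_j$ to $j_3,j_4$. Then no two segments cross.
\item[(b)] The segments from $C_j^+$ to $j_1$ and from $C_j^-$ to $j_2$ cross.
\item[(c)] Where two tokens are listed, the first is to the left of the second
as seen from the slot.
\item[(d)] The segments from lower slots to their listed tokens do not cross.
\end{enumerate}
For (a), each carrier follows one side of its tent, and the sides used are
disjoint. Their slopes exceed $1$ in absolute value, so below height
$\delta/2$ the segments stay within $\delta/2$ of their feet, clear of those
from $P_j$ and $D_j$. Also $D_j$ lies under the segment from $P_j$ to $j_2$.
Facts (b) and (c) follow by comparing slopes, and (d) holds because the
triangles involved are nested or disjoint. An inverse polynomial $\delta$
suffices, because the tents have half-integer coordinates of polynomial size.

Now move each slot by at most $\delta/100$, so that no slot is collinear with
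two tokens.

\medskip\noindent{\bf Guards, studs and bins.}
Choose $0<\eta<\delta/8$ so small that every line through a token and a slot
meets the lines $y=\pm\eta$ within $\delta/10$ of that slot.

The {\em guards} lie on $y=\eta$ and are of two kinds. There is a {\em pin} on
the segment from each upper slot to each token on its list. Let $m_i\le2$ be
the number of pins for $s_i$, and put $m=\sum m_i$. In addition, for
$0\le i\le M$, we put $\kappa_iK$ guards within $\delta/10$ horizontally of
the midpoint of $s_i$ and $s_{i+1}$. Here $K$ is an even integer, and
$\kappa_i=\Lambda:=100M^2$ with three exceptions in each cell: between $j_1$
and $j_2$ it is $\kappa'$, between $j_3$ and $j_4$ it is $\kappa''$, and
between $j_5$ and $j_6$ it is $\kappa'''$. These three numbers are chosen from
$\{\Lambda+1,\dots,\Lambda+N+1\}$ and are the same for all cells.

The {\em studs} lie on $y=-\eta$. There is one on the segment from each lower
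slot to its listed token, one below the midpoint of $s_0,s_1$, and one below
the midpoint of $s_M,s_{M+1}$.

Let $Q$ consist of the tokens, guards and studs. A slot is collinear with two
points of $Q$ on the same side of the axis only if these are a listed token
and its pin or stud for that slot. Choose $0<\epsilon<\delta/100$ so that no
critical point lies within $2\epsilon$ of a slot, except possibly the slot
itself. The bins are
$$R_i=[s_i+\epsilon,s_i+2\epsilon]\quad\text{and}\quad
L_{i+1}=[s_{i+1}-2\epsilon,s_{i+1}-\epsilon]\qquad(0\le i\le M),$$
both with sign $(-1)^i$. For $K$ polynomial in $N$, all of this is constructed
in polynomial time, and Lemma~\ref{lem:signed} gives us $W(K):=2^{1-n}S$.

It is convenient to write $W(K)$ as an integral. Represent $R_i$ by the
interval $(i,i+\frac12)$ and $L_i$ by $(i-\frac12,i)$. Regard each break as a
point of its interval, and the first and last feet as lying at $0$ and $M+1$.
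Put $\sigma(x)=(-1)^{\lfloor x\rfloor}$. A scheme contributes to $W(K)$ the
integral of $\prod_k\sigma(x_k)$ over all positions $x_1<\dots<x_{n-1}$ of its
breaks. From now on, lengths along the axis refer to this coordinate.

\medskip\noindent{\bf Skeletons.}
Call a leg of an upper token a {\em wall}, and a leg below the axis a
{\em down-leg}. There are $3N+1$ upper tokens and $3N+2$ points below the
axis, so every scheme has $M$ walls and $M+2$ down-legs.

A guard is a {\em spike} if its two feet belong to the same break, and an
{\em arch} otherwise. By \eqref{eq:cross}, no leg from above lands between the
feet of a guard. Some down-leg must land between the feet of each arch, since
otherwise the arch and a single run would form a closed loop. So there are at
most $M+2$ arches.

The {\em skeleton} of a scheme is obtained by erasing the spikes, mending
their breaks, and forgetting which guards the arches were. It has at most
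$2M+2$ breaks, so there are $M^{O(M)}$ skeletons, whatever the value of $K$.

The walls cut both the axis and the row of guards into $M+1$ {\em chambers}.
Given a skeleton, let $h_c$ be the number of guards in chamber $c$ less the
number of arches there. By \eqref{eq:cross}, to complete the skeleton to a
scheme we insert $h_c$ spikes in chamber $c$, anywhere except between the feet
of an arch. The order of the feet then determines which guard is which, and
the spikes have no effect on whether we get a single closed curve. Let $A_c$
be the integral of $\sigma$ over the part of chamber $c$ not covered by
arches. Integrating out the spikes gives
\begin{equation}\label{eq:skel}
W(K)=\sum_{\rm skeletons}\int\prod_k\sigma(x_k)\,
\prod_{c=0}^M\frac{A_c^{h_c}}{h_c!}\,dx,
\end{equation}
where the $x_k$ are now the positions of the breaks of the skeleton.

Write a break as the pair of its legs, left then right, using w for a wall, d
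for a down-leg and g for a leg of an arch. A skeleton is {\em regular} if, for
$1\le i\le M$, its breaks in $L_i\cup R_i$ take one of the four {\em forms}
$$
\text{type }\alpha:\ \ [{\rm w\,d}]\ \text{ or }\ [{\rm w\,g}][{\rm d\,g}],
\qquad\quad
\text{type }\beta:\ \ [{\rm d\,w}]\ \text{ or }\ [{\rm g\,d}][{\rm g\,w}].
$$
We also require that $R_0$ contain just the first foot, of kind d, or the
first foot, of kind g, and a break $[{\rm d\,g}]$. The mirror image must hold
in $L_{M+1}$. In each case the two g's belong to one arch.

Type $\alpha$ connects the run on the left to the wall and the run on the
right to the down-leg, and type $\beta$ does the reverse. At an end, both
forms connect the adjoining run to the down-leg.

Put $\nu(K)=K^{M+m}\prod_{i=0}^M(\kappa_iK)!$.

\begin{claim}\label{cl:reg}
The irregular skeletons contribute at most $(MK)^{O(M)}e^{-K}$, in absolute
value, to $\nu(K)W(K)$.
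\end{claim}

Fix a skeleton and positions for its breaks, and put $A=\sum|A_c|$ and
$H=\sum h_c$. The multinomial theorem bounds the integrand of \eqref{eq:skel}
by $A^H/H!$. Suppose first that $A\le M+\frac78$. The number $H$ is within
$2M$ of $H_0=K\sum\kappa_i\ge(M+1)\Lambda K$, and
$\kappa_i/\Lambda\le1+1/(100M)$. Stirling's formula gives
$$
\nu(K)\frac{A^H}{H!}\le(MK)^{O(M)}
\Bigl(1+\frac1{100M}\Bigr)^{H_0}\Bigl(1-\frac1{8(M+1)}\Bigr)^{H_0}
\le(MK)^{O(M)}e^{-K}.
$$
Each domain of integration has volume at most $1$. It therefore suffices to
show that $A>M+\frac78$ forces regularity.

In that case the total length $\ell$ covered by arches is less than $\frac18$.
If no wall landed within $\frac18$ of some $i\in\{1,\dots,M\}$, then one
chamber would have uncovered length at least $\frac18-\ell$ of each sign. This
would give $A\le M+1-\ell-2(\frac18-\ell)<M+\frac78$. So each of $1,\dots,M$
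has a wall within $\frac18$, and this accounts for all the walls.

Start from a wall and pass alternately to the other leg of the same break and
to the other leg of the same arch, until a leg not belonging to a guard is
reached. This {\em chain} travels less than $\frac18$, so it stops at a
down-leg. Likewise the first and last feet lead through arches to down-legs.
We have found a down-leg within $\frac14$ of each of $0,\dots,M+1$, and there
are no others. Each arch covers a down-leg and no two arches overlap, so each
chain contains at most one arch. That arch covers the chain's down-leg and no
wall, which leaves only the forms displayed above.

Any further break would lie on a closed chain of arches. At the leftmost break
of that chain, a foot of one arch would lie between the feet of another, which
is impossible. This proves Claim~\ref{cl:reg}.

\medskip\noindent{\bf Passing to the limit.}
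Consider a regular skeleton. Chamber $i$ lies between the walls (or ends) at
$s_i$ and $s_{i+1}$. We have $h_i=\kappa_iK+e_i$, where $e_i\in[-2,4]$ is the
number of pins in the chamber less the number of arches. Write the position of
each break at $s_i$ as $i+u/K$, so that $u$ has a prescribed sign and
$|u|<K/2$. Let $w_i$ be the sum of $|u|$ for the last break at $s_i$ and the
first break at $s_{i+1}$, omitting a term at an end with no break. Since
$\sigma$ changes sign at each integer, $A_i=(-1)^i(1-w_i/K)$.

The number of breaks is $M$ plus the number of arches, which is
$M+m-\sum e_i$. Hence the skeleton contributes to $\nu(K)W(K)$ exactly
\begin{equation}\label{eq:reg}
\prod_i\frac{(-1)^{ie_i}K^{e_i}(\kappa_iK)!}{(\kappa_iK+e_i)!}\;
\int\pm\prod_i\Bigl(1-\frac{w_i}K\Bigr)^{\kappa_iK+e_i}du,
\end{equation}
where $\pm$ is the product of the signs of its breaks. Put
$\rho_i=(-1)^i\kappa_i$. As $K\to\infty$, the sum of these contributions tends
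to
\begin{equation}\label{eq:phi}
\Phi=\sum_{\text{regular skeletons}}\ \prod_i\rho_i^{-e_i}
\int\pm\exp\Bigl(-\sum_i\kappa_iw_i\Bigr)\,du,
\end{equation}
in which the restriction $|u|<K/2$ has been dropped.

\begin{claim}\label{cl:lim}
With the oracle, $\Phi$ can be computed in polynomial time to within
$M^{O(M)}2^{-M^2}$.
\end{claim}

Each $|u|$ occurs in some $w_i$, so the integrands in \eqref{eq:reg} and
\eqref{eq:phi} are bounded by $\exp(-\sum|u|)$. For $K\ge2M^3$, restricting
every variable to $|u|\le M^3$ therefore changes either total by at most
$M^{O(M)}e^{-M^3}$.

After this restriction, put $z=1/K$ and let $f(z)$ be the sum of the
expressions \eqref{eq:reg}. It is analytic on $|z|\le1/(8M^3)$. Indeed, each
factor before the integral is a rational function of $z$, bounded by
$M^{O(1)}$ on this disc. Also $|zw_i|\le\frac14$, so
$$(1-zw_i)^{\kappa_i/z+e_i}=\exp\bigl(-(\kappa_i+e_iz)(1+\theta)w_i\bigr)
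\quad\text{with }|\theta|\le\tfrac14,$$
which is analytic and has modulus at most $1$. Thus $|f|\le M^{O(M)}$, and
$f(0)$ is the restricted version of $\Phi$.

Apply Lemma~\ref{lem:extra} with $d=M^2$ and $K_0=96M^3$, taking
$f_j=\nu(jK_0)W(jK_0)$. By Claim~\ref{cl:reg}, each $f_j$ is within
$M^{O(M)}e^{-M^3}$ of $f(1/(jK_0))$. Since $RK_0=12$, Claim~\ref{cl:lim}
follows.

\medskip\noindent{\bf Cancellation at a slot.}
To evaluate $\Phi$, fix an assignment of the walls and down-legs to slots, and
a type, $\alpha$ or $\beta$, at each of $s_1,\dots,s_M$. These data decide
whether we have a single closed curve. It remains to choose the form at each
slot, and the bins, $L$ or $R$, of its wall and down-leg. By \eqref{eq:cross},
such a choice affects crossings among walls and down-legs only when a listed
lower token passes its stud, and then the condition involves that slot alone.
So the sum of the terms of \eqref{eq:phi} over these choices factors over the
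slots.

In \eqref{eq:phi}, an arch in chamber $i$ gives a factor $\rho_i$ and a pin
gives a factor $1/\rho_i$. At the left end the two forms give $1$ and
$\rho_0\int_0^\infty e^{-\kappa_0u}du=1$, a total of $2$. The right end also
gives $2$.

At $s_i$, for $1\le i\le M$, write $\rho=\rho_{i-1}$, $\rho'=\rho_i$ and
$\lambda=\rho'/\rho<0$. For one break, in $L$ or $R$, the signed integral is
$1/(\rho-\rho')$ or $-1/(\rho-\rho')$. For two breaks $u_1<u_2$ the integrand
is $\pm\exp(-\kappa_{i-1}|u_1|-\kappa_i|u_2|)$, and the integrals for $LL$,
$LR$ and $RR$ are
$$\frac1{\rho(\rho-\rho')},\qquad\frac1{\rho\rho'},\qquad
\frac1{\rho'(\rho'-\rho)}.$$
The arch multiplies these by $\rho'$ in type $\alpha$ and by $\rho$ in type
$\beta$. Adding the two forms and removing the common factor
$1/(\rho-\rho')$, we get the weights
$$
\alpha:\ \begin{pmatrix}1+\lambda&1-\lambda\\0&-2\end{pmatrix},\qquad
\beta:\ \begin{pmatrix}2&0\\1/\lambda-1&-1-1/\lambda\end{pmatrix}.
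$$
Here the rows give the bin of the wall and the columns that of the down-leg,
in the order $L,R$. If $k$ of the slot's pins lie to the left of its wall,
there is a further factor $(\rho')^{-m_i}\lambda^k$.

At an upper slot, the bin of the down-leg is immaterial, and both matrices
have row sums $2$ and $-2$. If the wall comes from an unlisted token, then $k$
is the same for both rows and the total is zero. If it comes from a listed
token, then $k$ is larger by one in row $R$. For either type, the total is
then $2(1-\lambda)(\rho')^{-m_i}$ if the token is first on the list, and, by
(c), $\lambda$ times this if it is second.

At a lower slot there are no pins, and the bin of the wall is immaterial. The
column sums are $\pm(1+\lambda)$ for type $\alpha$ and
$\pm(1+\lambda)/\lambda$ for type $\beta$, with the plus sign for $L$. So the
total is zero unless exactly one bin is available to the down-leg, which must
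then come from the listed token. Note that $\lambda\ne-1$ here, because
$\kappa''\ne\Lambda$.

We may therefore confine attention to assignments that obey the lists. The
$4N+2$ upper slots use up all the legs of $O$, the carriers and the $P_j$. The
tokens $D_j$ have a common height, so $D_j$ is joined to $j_3,j_4$. Below the
axis, the lower slots use up all the legs of the lower tokens. The studs have
a common height, so they are joined in order to the pairs $(s_0,s_1)$, then
$(j_1,j_2)$ and $(j_5,j_6)$ for each $j$, and finally $(s_M,s_{M+1})$. The
stud for $j_3$ thus has its feet to the left, and the stud for $j_4$ has its
feet to the right. By \eqref{eq:cross} and (d), the down-legs avoid one
another exactly when those at $j_3$ land in $R$ and those at $j_4$ land in
$L$.

The token $P_j$ takes $j_5$ and one of $j_2,j_6$. If it takes $j_6$, then by
(b) the cell is in state $0$. If it takes $j_2$, then the cell is either in
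state $1$ or {\em mixed}, with $C_j^-$ at $j_1$ and $C_j^+$ at $j_6$. Put
$$\xi=-\Lambda/\kappa',\qquad\gamma=-\kappa''/\Lambda,\qquad
\omega=-\Lambda/\kappa'''.$$
The values of $\lambda$ at $j_1,j_2,j_3,j_4,j_6$ are
$1/\xi,\ \xi,\ \gamma,\ 1/\gamma,\ \omega$ respectively. After removing
factors common to all terms, a cell has weight $1$ in state $0$, weight
$\omega$ in state $1$, and weight $\xi\omega$ if mixed. Type $\beta$ gives a
further factor $1/\gamma$ at $j_3$ and $\gamma$ at $j_4$.

Each of the pairs $(j_1,j_2)$, $(j_3,j_4)$, $(j_5,j_6)$ is joined to a single
stud or to $D_j$, and has two remaining legs. If its two types are equal, the
pair is {\em open}: the run on the left is connected to the first remaining
leg, and the run on the right to the second. One of the other two choices
makes a closed loop and is excluded. The last makes the pair {\em shut}: the
two runs are connected to each other, and so are the two legs. An open pair
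has total weight $2$. A shut pair has weight $1$ if its slots are upper, and
weight $\gamma$ if they are lower (the types then being $\alpha,\beta$ in that
order).

It follows that
$$\Phi=C\cdot Z(\xi,\gamma,\omega),$$
where $Z$ is the sum of the products of these weights over all non-crossing
choices giving a single closed curve. The polynomial $Z$ has integer
coefficients, has degree at most $N$ in each variable, and does not depend on
the $\kappa_i$. The number $C$ is the product of the factors we removed; it is
an explicit nonzero rational with $|C|\ge M^{-O(M)}$.

Since $(\Lambda\kappa'\kappa''')^NZ(\xi,\gamma,\omega)$ is an integer,
Claim~\ref{cl:lim} determines $Z(\xi,\gamma,\omega)$ exactly. We do this for
all $(N+1)^3$ choices of $\kappa',\kappa'',\kappa'''$, and interpolate to
obtain the polynomial $Z$.

\begin{claim}\label{cl:vc}
$Z(0,0,\frac12)$ is $32^{|E|}$ times the number of vertex covers of $G$.
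\end{claim}

When $\xi=\gamma=0$, no cell is mixed and every lower pair is open. Each
carrier has just two legs, so the three cells of a vertex $v$ share a state
$x_v\in\{0,1\}$. By (a), every choice of states is free of crossings.

Call a cell {\em open} if it connects the runs on its left and right to the
down-legs at $j_3$ and $j_4$ respectively. Call it {\em shut} if it connects
the runs to each other and these two down-legs to each other. In state $0$, a
shut upper pair would make a loop, so the cell is open, with weight
$2\cdot2\cdot2=8$. In state $1$, the walls join $j_1$ to $j_6$ and $j_2$ to
$j_5$. If both upper pairs are open, the cell is shut, with weight $8\omega$.
If exactly one is open, the cell is open, with total weight $(4+4)\omega$. If
neither is open, there is a loop.

The edges of $G$ pair the cells without crossings, so some edge $uv$ has
consecutive cells. If both are open, the token $X$ closes a loop with the run
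between them. If both are shut, $X$ and $Y$ form a loop. If exactly one is
shut, the two cells and their tokens form a single strand from left to right,
and can be replaced by part of a run. The total weight for this edge is thus
$64\,\omega^{x_u+x_v}(x_u+x_v)$. We repeat until no cells remain. There is
then exactly one way to get a single closed curve, with type $\alpha$ at $s_1$
and type $\beta$ at $s_M$. Hence
$$Z(0,0,\omega)=\sum_{x\in\{0,1\}^V}\ \prod_{uv\in E}
64\,\omega^{x_u+x_v}(x_u+x_v).$$
At $\omega=\frac12$ the factor for an edge is $32$ if $x$ covers it, and $0$
otherwise. This proves Claim~\ref{cl:vc}.

We have counted the vertex covers of $G$ in polynomial time, calling the
oracle only through Lemma~\ref{lem:signed}, and the theorem follows.
\end{proof}

\noindent{\bf Remark}

Our reduction does not settle the case of points in general position. If the
axis is bent into a convex curve, edges can skip over its points, and the
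count is no longer a polynomial in the sizes of the bins as in
Lemma~\ref{lem:poly}. We expect that case to be \#P-complete too, and
Theorem~\ref{thm:main} shows that there is only one line to be removed.

\begin{thebibliography}{99}
\bibitem{ACNS} M.~Ajtai, V.~Chv\'atal, M.~Newborn and E.~Szemer\'edi,
Crossing-free subgraphs, {\em Ann. Discrete Math.} {\bf 12} (1982), 9--12.
\bibitem{ASS} M.~Arenas, M.~A.~Schild and B.~Subercaseaux, Hardness of
counting orderings: taking gadget amplification to the limit,
arXiv:2606.29157 (2026).
\bibitem{BW} G.~R.~Brightwell and P.~Winkler, Note on counting Eulerian
circuits, arXiv preprint (2004).
\bibitem{TOPP} E.~D.~Demaine, J.~S.~B.~Mitchell and J.~O'Rourke (eds.),
{\em The Open Problems Project}, Problem 16: Simple polygonalizations.
\bibitem{E1} D.~Eppstein, Counting polygon triangulations is hard,
{\em Discrete Comput. Geom.} {\bf 64} (2020), 1210--1234.
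\bibitem{E2} D.~Eppstein, Non-crossing Hamiltonian paths and cycles in
output-polynomial time, {\em Proc. 39th Symp. on Computational Geometry}
(2023).
\bibitem{MM} D.~Marx and T.~Miltzow, Peeling and nibbling the cactus:
subexponential-time algorithms for counting triangulations and related
problems, {\em Proc. 32nd Symp. on Computational Geometry} (2016).
\bibitem{MO} J.~S.~B.~Mitchell and J.~O'Rourke, Computational geometry column
42, {\em Internat. J. Comput. Geom. Appl.} {\bf 11} (2001), 573--582.
\bibitem{R} D.~Rappaport, Computing simple circuits from a set of line
segments is NP-complete, {\em SIAM J. Comput.} {\bf 18} (1989), 1128--1139.
\bibitem{SSW} M.~Sharir, A.~Sheffer and E.~Welzl, Counting plane graphs:
perfect matchings, spanning cycles, and Kasteleyn's technique,
{\em J. Combin. Theory Ser. A} {\bf 120} (2013), 777--794.
\bibitem{V} L.~G.~Valiant, The complexity of computing the permanent,
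{\em Theoret. Comput. Sci.} {\bf 8} (1979), 189--201.
\bibitem{XZZ} M.~Xia, P.~Zhang and W.~Zhao, Computational complexity of
counting problems on 3-regular planar graphs, {\em Theoret. Comput. Sci.}
{\bf 384} (2007), 111--125.
\end{thebibliography}

\end{document}
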